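# Multiparton Cwebs at all loop orders in the high-energy limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cwebs that connect $L+1$ Wilson lines at $L$ loops give the term of highest multiplicity in the soft anomalous dimension. Their colour factors are understood, but their sum, kinematic factors included, is known only through three loops. We sum them to all orders for massless lines, in the limit where two lines stay central and the others form two high-energy beams. The result is a closed Fourier–Mellin integral for one gauge-invariant projection, valid up to terms polynomial in the central rapidities. It reproduces the three-loop quadrupole. It shows that $L+1$ massless partons are irreducibly correlated at every odd $L$, in particular six partons at five loops. At five loops it has a branch point that polylogarithms on the moduli space of marked spheres cannot produce, so the function space proposed for an all-order bootstrap is too small.

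## 1 Introduction

The soft singularities of a gauge-theory amplitude depend only on the directions and colours of the hard partons [1]. They are those of a correlator of semi-infinite Wilson lines, whose poles exponentiate as

$$
Z=\mathcal P\exp\Big[-\frac12\int_0^{\mu^2}\frac{d\lambda^2}{\lambda^2}\,\mathbf\Gamma\Big],\qquad 
\mathbf\Gamma=\sum_L\Big(\frac{\alpha_s}{\pi}\Big)^L\mathbf\Gamma^{(L)} .\tag{1.1}
$$

The soft anomalous dimension $\mathbf\Gamma$ can be computed from webs [2,3], or from Cwebs [4], which are built out of connected gluon correlators. We call an $L$-loop Cweb *maximal* if it connects $L+1$ lines.

The colour side of this problem is well developed. Mishra, Pal, Srivastav and Tripathi [5] gave the mixing matrices and exponentiated colour factors of the maximal Cwebs at five loops, and left their kinematic factors open. Mixing matrices have since been treated at all orders [6,7].

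Much less is known about the kinematics. The sum of the massless maximal Cwebs was computed at three loops by Almelid, Duhr and Gardi [8]. Beyond that order there are individual webs [9], constraints from collinear limits [10], and results in the Regge limit of $2\to2$ scattering [11]. Recent multi-line calculations with massive partons are at three loops, where non-polylogarithmic functions already occur [12].

Two statements have been made about the massless case at all orders. Vladimirov [13] argued that only even numbers of colour generators appear. This allows a six-parton term at five loops, but does not show that it is present. Almelid, Duhr, Gardi, McLeod and White [14] argued that the kinematic functions should be single-valued multiple polylogarithms on $\mathcal M_{0,n}$, the moduli space of spheres with $n$ marked points.

In this article we sum all maximal Cwebs, with their kinematic factors and counterterms, in a high-energy limit. The main result is eq. (4.9). To our knowledge, its five-loop term is the first explicit gauge-invariant value obtained for the massless Cwebs of [5]. It shows that the maximal correlations allowed by [13] are all present, and that the expectation of [14] fails at five loops.

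The method uses several known ideas. Replacing colour generators by commuting sources is the generating-function approach of [15], and expanding about the classical field of large colour charges is standard; see for example [16]. Retarded waves were propagated through two electromagnetic shocks in [17], and ref. [18] explained how the time-ordered problem differs. Colliding non-abelian shocks were studied in [19].

Section 2 collects the properties of maximal Cwebs that we need. Section 3 reduces their sum to a single gluon exchange, which is evaluated in section 4. Section 5 extracts the five-loop term and its consequences, and section 6 concludes. The appendices contain the Fourier sums and the three-loop check.

## 2 Maximal Cwebs and their properties

We use the $\overline{\rm MS}$ scheme in $d=4-2\epsilon$. Massless lines are defined as limits of massive ones, and generators on the same line are symmetrized.

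1. *Tree colour factors.* The colour factors in $\mathbf\Gamma$ are connected graphs [3]. At $L$ loops they contain at most $L+1$ generators, and those with exactly $L+1$ are trees. These terms involve neither matter loops nor the running of the coupling. Their part on $L+1$ distinct lines is the sum of the maximal Cwebs and their counterterms.

2. *Colour basis.* Trees with $L+1$ legs are spanned by $(L-1)!$ half-ladders [20]. With $(t^c)_{de}=-if^{cde}$, the term on lines $a,1,\dots,L-1,b$ is
$$
\sum_{\sigma\in S_{L-1}}\gamma(a,\sigma,b)\;\mathbf T_a\cdot(\mathbf T_{\sigma_1}\!\cdot t)\cdots(\mathbf T_{\sigma_{L-1}}\!\cdot t)\cdot\mathbf T_b .\tag{2.1}
$$
At five loops there are 24 half-ladders, and the 29 colour factors of [5] lie in their span. We study the symmetrized coefficient $\gamma_L=\sum_\sigma\gamma(a,\sigma,b)$.

3. *Gauge invariance.* In a process with more than $L+1$ lines, choose $L+1$ of them. For each, take the difference of $\mathbf\Gamma^{(L)}$ between two velocities, either of which may be incoming. Only (2.1) depends on all these lines, so only its mixed difference survives. This difference is therefore gauge invariant. Colour conservation cannot cancel it, because the other lines absorb the total colour. If it is non-zero, $\mathbf\Gamma^{(L)}$ is not a sum of terms that each depend on at most $L$ velocities, and we call the correlation *irreducible*.

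4. *Asymptotic expansion.* We assume the usual expansion by regions [21]. At a fixed order, the leading power in a large rapidity gap is a sum of central and beam-collinear regions. It is polynomial in the gap and in the logarithms of the mass regulators.

The last property is a standard working assumption of perturbative QCD, and we do not prove it.

## 3 Reduction of maximal Cwebs in the high-energy limit

### 3.1 The limit

Let $a$ and $b$ be outgoing lines with

$$
\beta_c=(\cosh\eta_c,\cos\phi_c,\sin\phi_c,\sinh\eta_c),\qquad \eta=\eta_a-\eta_b,\qquad \phi=\phi_a-\phi_b\in(-\pi,\pi).
$$

A *beam* is a set of incoming and outgoing lines with fixed generic directions in its own frame. We boost two beams along the $x^3$ axis by rapidities $Y_1$ and $-Y_2$, and let $Y_1,Y_2\to\infty$.

We call a function *null* if $\partial_{\eta_a}^N\partial_{\eta_b}^N$ annihilates it for some $N$, and write $\simeq$ for equality up to null terms at each loop order. Consider a factor that involves only one central line $c$. By boost invariance it depends on $\eta_c$ through the gaps $Y_1-\eta_c$ and $Y_2+\eta_c$, so by property 4 it is polynomial in $\eta_c$. Hence *a term is null whenever $a$ and $b$ occur in different factors*.

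In the terms with $L+1$ generators, replace each beam generator $\mathbf T_i$ by a vector $X_i$ in a fixed Cartan subalgebra. Let the outgoing vectors of beam $j$ add up to $X^{(j)}$ and the incoming ones to $-X^{(j)}$. The matrices

$$
q_j=\alpha_s\,X^{(j)}\!\cdot t
$$

commute, so we may treat them as real numbers. We define $K$ by

$$
\mathbf\Gamma\supset\frac{\alpha_s}{\pi}\,\mathbf T_a\cdot K\cdot\mathbf T_b,\qquad K\simeq\sum_{r,s\ge0}K_{r,s}(\eta,\phi)\,q_1^rq_2^s .\tag{3.1}
$$

The second relation anticipates that only the total charges matter.

To recover the maximal Cwebs, take $r+s=L-1$ pairs of lines, with $r$ pairs in beam 1 and $s$ in beam 2. Pair $j$ consists of an outgoing line with vector $x_j$ and an incoming line with vector $-x_j$. The term linear in every $x_j$ uses exactly one line from each pair, so it comes entirely from (2.1). Therefore

$$
\mathcal D_{r,s}\gamma_L\simeq\pi^{r+s}\,r!\,s!\,K_{r,s},\tag{3.2}
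$$

where $\mathcal D_{r,s}$ takes the difference "outgoing minus incoming" for each pair. By property 3, the left side is gauge invariant up to null terms.

### 3.2 The beams as a background field

Write each beam line as $\exp(\Omega_i[A]\cdot\mathbf T_i)$, where $\Omega_i$ is its Magnus series. The exponential contains only symmetrized products of generators. Our substitution therefore turns it into $\exp(\Omega_i\cdot X_i)$, a source term in the action [15].

Count $X_i$ as order $1/g^2$. The terms (3.1) are then of order $g^2$ in the saddle-point expansion. Since the $X_i$ commute, the saddle point is the abelian field of the beams. At order $g^2$, lines $a$ and $b$ are linked only by one gluon propagating in this field.

Set $x^\pm=x^0\pm x^3$. In the central region each beam becomes a complete lightlike line of charge $X^{(j)}$. The field strength of beam 1 is a shock on $x^-=0$, and that of beam 2 is a shock on $x^+=0$. We gauge the background away in each of the four wedges between the shocks. A gluon crossing shock $j$ forwards in time then acquires the eikonal phase

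$$
U_j=|x_\perp|^{2iq_j}.\tag{3.3}
$$

We have omitted a constant phase, which has a pole in $\epsilon$. It cancels, because a gluon that starts and ends in the future wedge crosses each shock equally often in both directions.

In the other regions, the gluon has a vertex at beam rapidity. Cut the gluon line at the first and last such vertices. Then $a$ and $b$ lie in different factors, so these regions are null.

### 3.3 Subtraction of poles

The counterterm $Z$ is fixed by requiring $SZ$ to be finite, where $S$ is the infrared-regulated correlator. We must check that the non-commutativity of $S$ and $Z$ adds nothing to the exchange just described.

On the beam lines, the product $SZ$ has to be symmetrized again. By the Baker–Campbell–Hausdorff formula, this joins factors from $S$ and $Z$ through commutator vertices on a beam line. In a tree with commuting $X_i$, such a vertex vanishes unless it lies on the path from $a$ to $b$. If it does lie there, it separates $a$ from $b$, and the term is null.

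On the central lines, gauging away the background leaves a phase at each far end. The relevant part of the correlator is

$$
S=\mathcal N\,e^{i(\Lambda_a\cdot\mathbf T_a+\Lambda_b\cdot\mathbf T_b)}\,(1+\mathbf T_a\cdot w\cdot\mathbf T_b).\tag{3.4}
$$

Here $\mathcal N$ involves only the beams, $\Lambda_c$ is Cartan-valued and one-loop exact, and $w$ is the exchange.

The pole of $\Lambda_c$ is proportional to $\sum_iX_i\log(-s_{ci})$. Each beam is neutral, so the limit of this sum is the same for $c=a$ and $c=b$. The divergent phase is thus generated by a Cartan component of $\mathbf T_a+\mathbf T_b$, which commutes with $\mathbf T_a\cdot w\cdot\mathbf T_b$. The two factors in (3.4) are therefore renormalized separately.

By dimensional analysis, the ultraviolet part of $w$ at $L$ loops is $\int dp\,p^{-1-2L\epsilon}$ times a coefficient, where $p$ is the transverse momentum. Up to null terms this coefficient is finite at $\epsilon=0$, as the next section shows. There is then only an overall simple pole, and $K$ can be read off in four dimensions:

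$$
w\simeq-\frac{\alpha_s}{\pi}\,K\int\frac{dp}{p}.\tag{3.5}
$$

## 4 Maximal Cwebs at all loop orders

We compute the time-ordered field of line $b$ in the two shocks and integrate it along $a$. The background is boost invariant, so we use modes with rapidity dependence $e^{i\nu\eta}$. Contributions supported at $\nu=0$ are null. They include the effect of current non-conservation at the hard vertex, which is boost invariant. We may therefore take $\nu\ne0$ and use the linearized Yang–Mills equations.

### 4.1 Crossing a shock

With $\xi=x^1+ix^2$, the self-dual field strength has components

$$
B_0=F_{+\bar\xi},\qquad B_1=\tfrac12(F_{+-}+F_{\xi\bar\xi}),\qquad B_2=F_{\xi-}.
$$

Away from sources, the field equations and Bianchi identities give

$$
D_+B_1=D_\xi B_0,\quad D_-B_0=D_{\bar\xi}B_1;\qquad
D_-B_1=D_{\bar\xi}B_2,\quad D_+B_2=D_\xi B_1 .\tag{4.1}
$$

The anti-self-dual components obey the same equations with $\xi\leftrightarrow\bar\xi$. We label the two cases by $\lambda=\pm1$.

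In shock 1 the background values of $B_0$ and $B_1$ vanish. The first pair of equations therefore holds for the fluctuations, with background covariant derivatives. A current along beam 1, such as its colour recoil, does not enter this pair. The first equation excludes a term $\delta(x^-)$ in $B_1$. The second then shows that $B_0\to U_1B_0$ across the shock. Likewise $B_2\to U_2B_2$ across shock 2. The two values of $\lambda$ do not mix.

Inside each wedge $B_1$ obeys the free wave equation. For transverse wave vector $p(\cos\chi,\sin\chi)$, its behaviour as $x^+x^-\to0$ is

$$
B_1\to\Gamma(-i\nu)\Big(\frac{p|x^+|}{2}\Big)^{i\nu}u+\Gamma(i\nu)\Big(\frac{p|x^-|}{2}\Big)^{-i\nu}v,\tag{4.2}
$$

with amplitudes $u(p,\chi)$ and $v(p,\chi)$. By (4.1), $B_0\propto p^{i\nu-1}e^{i\lambda\chi}u$ on $x^-=0$, and $B_2\propto p^{-i\nu-1}e^{-i\lambda\chi}v$ on $x^+=0$. Shock 1 therefore maps $u\to V_1u$ and shock 2 maps $v\to V_2v$, where

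$$
V_1=p^{1-i\nu}e^{-i\lambda\chi}\,U_1\,p^{i\nu-1}e^{i\lambda\chi},\qquad
V_2=p^{1+i\nu}e^{i\lambda\chi}\,U_2\,p^{-i\nu-1}e^{-i\lambda\chi}.\tag{4.3}
$$

Both operators are unitary for the measure $d^2p/p^2$.

### 4.2 Feynman boundary conditions

The modes of positive and negative frequency are

$$
f_\pm=\int dy\,e^{i\nu y}\exp\Big[\mp\frac{ip}{2}\big(x^+e^{-y}+x^-e^{y}\big)\Big].
$$

In the future wedge they have $(u,v)=(e^{\mp\pi\nu/2},e^{\pm\pi\nu/2})$. In the past wedge the exponents change sign. The time-ordered field satisfies three conditions.

1. In the past wedge it has negative frequency, so $v=e^{\pi\nu}u$.
2. In the two spacelike wedges it is the decaying Bessel function $K_{i\nu}$, so $u=v$.
3. In the future wedge it is the free time-ordered field of $b$ plus a wave $c_+f_+$. Near the boundary of the wedge the free field is a wave $c_-f_-$, because the boundary is not in the future of any interior source point.

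The two routes from past to future give $u_{\rm fut}=V_1V_2v_{\rm past}$ and $v_{\rm fut}=V_2V_1u_{\rm past}$. Hence

$$
u_{\rm fut}=e^{\pi\nu}Mv_{\rm fut},\qquad M=V_1V_2V_1^{-1}V_2^{-1}.
$$

Substituting $c_+f_++c_-f_-$ yields

$$
c_+=\frac{1-M}{e^{\pi\nu}M-e^{-\pi\nu}}\,c_- .\tag{4.4}
$$

Since $M$ is unitary, the denominator is invertible and the solution is unique for $\nu\neq0$.

To diagonalize $M$, let $e_{\kappa,m}=p^{-2\kappa}e^{im\chi}$. Up to a factor independent of $\kappa$, its transverse Fourier transform has radial part

$$
N_m(\kappa)|x_\perp|^{2\kappa-2},\qquad N_m(\kappa)=4^{-\kappa}\frac{\Gamma(1+m/2-\kappa)}{\Gamma(m/2+\kappa)} .
$$

Thus $U_je_{\kappa,m}=[N_m(\kappa)/N_m(\kappa+iq_j)]\,e_{\kappa+iq_j,m}$. Define

$$
h=\tfrac12(|m|+i\nu),\qquad \bar h=\tfrac12(|m|-i\nu).
$$

For $m\ge0$ and $\lambda=1$, eq. (4.3) gives $V_je_{\kappa,m}=4^{iq_j}[n_j(\kappa)/n_j(\kappa+iq_j)]\,e_{\kappa+iq_j,m}$, with

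$$
n_1(\kappa)=\frac{\Gamma(1+h-\kappa)}{\Gamma(1+\bar h+\kappa)},\qquad n_2(\kappa)=\frac{\Gamma(\bar h-\kappa)}{\Gamma(h+\kappa)} .
$$

The source is scale invariant, so $c_-$ is a superposition of the $e_{0,m}$. Multiplying the four factors and writing $G=n_2/n_1$, we find the eigenvalue

$$
M=\frac{G(0)\,G(-iq_1-iq_2)}{G(-iq_1)\,G(-iq_2)}.\tag{4.5}
$$

For $\lambda=-1$ the same steps replace $G(\kappa)$ by $G(-\kappa)$. Reflection symmetry relates $(m,\lambda)$ to $(-m,-\lambda)$.

Now $G(iq)=e^{-2i\delta(q)}$, where

$$
\delta(q)=\arg\Gamma(h+iq)+\arg\Gamma(1+h-iq).\tag{4.6}
$$

For each $m$, the two eigenvalues are therefore $e^{-2i\Theta_\pm}$, with

$$
\Theta_\pm=\delta\big(\pm(q_1+q_2)\big)-\delta(\pm q_1)-\delta(\pm q_2)+\delta(0).\tag{4.7}
$$

Equation (4.4) becomes $c_+/c_-=i\sin\Theta_\pm/\sinh(\pi\nu-i\Theta_\pm)$.

### 4.3 The resummed result

It remains to integrate the wave $c_+f_+$ along $a$. We compare this with the integral of $c_-f_-$, which is the one-loop expression

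$$
w_0=g^2\!\int\!\frac{p\,dp\,dy\,d\chi}{16\pi^3}\,\frac{\beta_a\cdot\beta_b}{(\beta_a\cdot k)(\beta_b\cdot k)},\qquad k=p(\cosh y,\cos\chi,\sin\chi,\sinh y).
$$

The two $B_1$ components of $k\wedge\beta_c/(\beta_c\cdot k)$ are proportional to

$$
\sigma_c=\coth\tfrac12\big[y-\eta_c+i(\chi-\phi_c)\big]
$$

and to its conjugate. In terms of these,

$$
\frac{\beta_a\cdot\beta_b}{(\beta_a\cdot k)(\beta_b\cdot k)}=\frac{|\sigma_a-\sigma_b|^2}{2p^2}\simeq-\frac{\bar\sigma_a\sigma_b+\sigma_a\bar\sigma_b}{2p^2}.
$$

The last two terms correspond to the two values of $\lambda$. On the cylinder, $\partial_{\bar\zeta}\coth(\zeta/2)=2\pi\delta^2(\zeta)$, so the Fourier transform of $\sigma_c$ has squared modulus $16\pi^2/(\nu^2+m^2)$. By (3.5), each value of $\lambda$ supplies half of

$$
K_{0,0}\simeq\frac1\pi\sum_m\int d\nu\,\frac{e^{i\nu\eta+im\phi}}{\nu^2+m^2}\simeq-\log(\cosh\eta-\cos\phi),\tag{4.8}
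$$

which is the known one-loop result.

Plane waves $e^{ikx}$ and $e^{-ikx}$ with equal $\lambda$ and equal $B_1$ amplitude have the same integral along $a$. Indeed, one sign change comes from passing to the potential and another from the integration. However, $f_+$ and $f_-$ at the same transverse wave vector correspond to opposite $k_\perp$. This rotation by $\pi$ gives a factor $(-1)^m$.

Each half of (4.8) is thus corrected by the relative amount $(-1)^mc_+/c_-$, and we obtain

$$
\boxed{\;K\simeq\frac1\pi\sum_{m\in\mathbb Z}\int_{-\infty}^{\infty}\! d\nu\,\frac{e^{i\nu\eta+im\phi}}{\nu^2+m^2}\left[1+\frac{i(-1)^m}{2}\sum_\pm\frac{\sin\Theta_\pm}{\sinh(\pi\nu-i\Theta_\pm)}\right].\;}\tag{4.9}
$$

This is understood as a power series in $q_1$ and $q_2$. With (3.2), it gives $\mathcal D_{r,s}\gamma_L$ at every loop order, for any gauge group and any representations. The contour may pass on either side of $\nu=0$, since the difference is null. Beyond one loop the summand decays exponentially in $\nu$ and as $m^{-4}$, so the result is finite.

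Equation (4.9) passes three checks.

1. It is even under $(q_1,q_2)\to(-q_1,-q_2)$, so all terms with an odd number of generators cancel, in agreement with [13].
2. The corrections are finite when $a$ and $b$ become collinear, as collinear factorization requires [10].
3. Its $q_1q_2$ term agrees with the three-loop quadrupole [8] in functional form, sign and normalization. This is shown in appendix B.

## 5 Kinematic structure at five loops and six lines

Define

$$
d_2=\delta''(0)=-{\rm Im}\,[\psi'(h)+\psi'(1+h)],\qquad d_4=\delta''''(0)={\rm Im}\,[\psi'''(h)+\psi'''(1+h)] .
$$

The even part of $\Theta_\pm$ begins with $d_2q_1q_2+\frac1{12}d_4q_1q_2(2q_1^2+3q_1q_2+2q_2^2)$, and the odd part starts at third order. Expanding (4.9) and using (3.2), we find $\mathcal D_{4,0}\gamma_5\simeq\mathcal D_{0,4}\gamma_5\simeq0$ and

$$
\mathcal D_{3,1}\gamma_5\simeq\mathcal D_{1,3}\gamma_5\simeq\pi^3\sum_m(-1)^m\!\int\! d\nu\,\frac{e^{i\nu\eta+im\phi}}{\nu^2+m^2}\,\frac{i\,d_4}{\sinh\pi\nu},\tag{5.1}
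$$

$$
\mathcal D_{2,2}\gamma_5\simeq\pi^3\sum_m(-1)^m\!\int\! d\nu\,\frac{e^{i\nu\eta+im\phi}}{\nu^2+m^2}\left[\frac{i\,d_4}{\sinh\pi\nu}-\frac{4\,d_2^{\,2}\cosh\pi\nu}{\sinh^2\pi\nu}\right].\tag{5.2}
$$

### 5.1 Irreducible correlations

Let $\nabla^2=\partial_\eta^2+\partial_\phi^2$. Appendix A evaluates all terms linear in $q_2$:

$$
\nabla^2\sum_rK_{r,1}\,q_1^r\simeq2i\,\frac{\cosh2q_1\phi-\cos2q_1\eta}{\sinh2\pi q_1}\;\frac{\cos\phi}{\cosh\eta-\cos\phi}.\tag{5.3}
$$

At three and five loops this gives

$$
\nabla^2\mathcal D_{1,1}\gamma_3\simeq2\pi i\,\frac{(\eta^2+\phi^2)\cos\phi}{\cosh\eta-\cos\phi},\tag{5.4}
$$

$$
\nabla^2\mathcal D_{3,1}\gamma_5\simeq4\pi^3i\,\frac{(\eta^2+\phi^2)(\phi^2-\eta^2-2\pi^2)\cos\phi}{\cosh\eta-\cos\phi}.\tag{5.5}
$$

For every odd $L\ge3$, the coefficient of $q_1^{L-2}$ in the first fraction of (5.3) is a polynomial with a non-zero $\eta^{L-1}$ term. Its product with the second fraction is not polynomial in $\eta$, so $\mathcal D_{L-2,1}\gamma_L$ is not null.

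By property 3, *the massless soft anomalous dimension contains an irreducible correlation of $L+1$ partons at every odd loop order $L$.* In particular, the five-loop Cwebs on six lines do not cancel.

### 5.2 A new branch point

Let $z_i$ be the coordinates of the lines on the celestial sphere. Let $\mathcal C$ be the class of finite sums of terms $R(z,\bar z)f(z)g(\bar z)$, where $R$ is rational and $f,g$ are multiple polylogarithms on $\mathcal M_{0,n}$. This class contains the functions proposed in [14]. It is closed under differentiation, under analytic continuation, and under taking the coefficients of our high-energy expansion.

As $\eta\to\infty$, each $f$ and $g$ has an expansion in powers and logarithms of $e^{-\eta\mp i\phi}$. For a function in $\mathcal C$, the coefficient of $\eta^je^{-\eta}$ is therefore a polynomial in $\phi$ with coefficients rational in $e^{i\phi}$. In particular it is meromorphic in $\phi$. Null terms do not affect this test: $\partial_{\eta_a}^N\partial_{\eta_b}^N$ removes them, and it is invertible on $e^{-\eta}$ times polynomials in $\eta$.

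We apply the test to $k(\phi)$, the coefficient of $\eta^0e^{-\eta}$ in (5.2). Shifting the contour to ${\rm Im}\,\nu=3/2$ shows that $k$ comes from the residue at $\nu=i$. For $|m|\ge2$,

$$
\frac{\cosh\pi\nu}{\sinh^2\pi\nu}=-\frac{1}{\pi^2(\nu-i)^2}+O(1),\qquad d_2\big|_{\nu=i}=\frac{4i(m^2+1)}{(m^2-1)^2}.
$$

The second relation follows from $\bar h=h+1$ at $\nu=i$. For the same reason $d_4$ is rational in $m^2$ there. The Fourier coefficients of $k$ are then

$$
k_m=(-1)^m\left[\rho(m)+64\pi^2\,\frac{1+m^2}{(1-m^2)^3}\,\partial_\nu d_2\big|_{\nu=i}\right],\qquad |m|\ge2,\tag{5.6}
$$

where $\rho$ is rational, decays at infinity and has poles only at $m=\pm1$.

On $(-\pi,\pi)$, the $\rho$ terms sum to Bernoulli polynomials times $e^{\pm i\phi}$, up to a constant. They and the modes $|m|\le1$ thus contribute an entire function. Using eq. (A.3) for the rest, we get

$$
(1+\partial_\phi^2)^3\,k=\frac{256\pi^2}{3}\,(1-\partial_\phi^2)\,\frac{\phi(\pi^2-\phi^2)\cos^2\phi}{\sin\phi}+\text{entire}.\tag{5.7}
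$$

The right side has a pole of order exactly three at $\phi=2\pi$. If $k$ were meromorphic there, the left side would be regular or would have a pole of order at least seven. So $k$ is not meromorphic. Integrating (5.7) shows that its leading singularity is proportional to $(\phi-2\pi)^3\log(\phi-2\pi)$.

Hence, in at least one of the physical regions entering $\mathcal D_{2,2}$, the six-line term lies outside $\mathcal C$. *The five-loop massless soft anomalous dimension is not given by single-valued multiple polylogarithms on $\mathcal M_{0,n}$ and their analytic continuations, even with arbitrary rational prefactors.*

With $z=e^{\eta+i\phi}$, the new branch point is at $z=\bar z$, where the central lines are coplanar with the beam axis. It is reached only by continuing beyond $|\phi|<\pi$, so it is not a singularity in the physical region.

## 6 Summary and outlook

We have summed the maximal Cwebs to all loop orders in a high-energy limit, by reducing them to one gluon propagating through two crossing shocks. The result (4.9) reproduces the known terms through three loops and gives (5.1) and (5.2) at five loops. It implies irreducible correlations of $L+1$ massless partons at every odd $L$. It also shows that a five-loop bootstrap needs functions beyond polylogarithms on $\mathcal M_{0,n}$.

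We have not determined the full five-loop anomalous dimension. The calculation covers the symmetrized coefficient $\gamma_L$, in the differences (3.2), up to null terms. Fixing those terms requires the beam-collinear regions, and separating the individual half-ladders requires non-commuting beam colours. Equations (5.1) and (5.2) provide boundary data for either extension.

## A Calculation of the Fourier sums

Let $R(\nu)=\sinh\nu\phi/\sinh\pi\nu$. We first show that, for $|\phi|<\pi$,

$$
\sum_m(-1)^me^{im\phi}\,d_2=4\pi\cot\phi\;\partial_\nu R .\tag{A.1}
$$

The Fourier coefficients of the right side are $b_m=4\int_0^\pi d\phi\,\cos m\phi\,\cot\phi\;\partial_\nu R$. We use

$$
[\cos m\phi-\cos(m+2)\phi]\cot\phi=\sin m\phi+\sin(m+2)\phi,\qquad
\int_0^\pi\! d\phi\,R\sin m\phi=\frac{(-1)^{m+1}m}{m^2+\nu^2}.
$$

For $m\ge0$ these give

$$
(-1)^m(b_m-b_{m+2})=-{\rm Im}\,\big[h^{-2}+(1+h)^{-2}\big]=d_2(m)-d_2(m+2).
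$$

Both $b_m$ and $d_2(m)$ vanish as $m\to\infty$, which proves (A.1).

At first order in $q_2$, eqs. (4.6) and (4.7) give

$$
\Theta_++\Theta_-=q_2\int_{-q_1}^{q_1}dq\,\delta''(q)=q_2\int_{-q_1}^{q_1}dq\;d_2\big|_{\nu\to\nu+2q}.
$$

Setting $\tau=2q_1$ and inserting (A.1) in (4.9), we obtain

$$
\nabla^2\sum_rK_{r,1}q_1^r\simeq-i\cot\phi\int d\nu\,e^{i\nu\eta}\,\frac{R(\nu+\tau)-R(\nu-\tau)}{\sinh\pi\nu}.\tag{A.2}
$$

The integral follows from the identities

$$
\frac{\sinh\pi\tau}{\sinh\pi\nu\,\sinh\pi(\nu+\tau)}=\coth\pi\nu-\coth\pi(\nu+\tau),
$$

$$
{\rm PV}\!\int d\nu\,e^{i\nu x}\big[\coth\pi\nu-\coth\pi(\nu+\tau)\big]=i(1-e^{-i\tau x})\coth\frac x2,\qquad |{\rm Im}\,x|<2\pi .
$$

Applied at $x=\eta\mp i\phi$, they show that the integral in (A.2) equals

$$
i\,\frac{\cosh\tau\phi-\cos\tau\eta}{\sinh\pi\tau}\Big[\coth\frac{\eta-i\phi}{2}-\coth\frac{\eta+i\phi}{2}\Big].
$$

The bracket is $2i\sin\phi/(\cosh\eta-\cos\phi)$, and (5.3) follows.

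Finally, differentiate (A.1) in $\nu$ and put $\nu=i+x$, so that

$$
R=-\frac{i\sin\phi\cosh x\phi+\cos\phi\sinh x\phi}{\sinh\pi x}.
$$

Only the modes $m=\pm1$ are singular at $x=0$. The constant term in $x$ gives

$$
\sum_{|m|\ge2}(-1)^me^{im\phi}\,\partial_\nu d_2\big|_{\nu=i}=\frac43\,\frac{\phi(\pi^2-\phi^2)\cos^2\phi}{\sin\phi}+C_0+C_1\cos\phi,\tag{A.3}
$$

with constants $C_0$ and $C_1$.

## B Comparison with the three-loop quadrupole

We use the result of [8] as written in eqs. (2.15)–(2.19) of [14], with the lines ordered as beam 1, $a$, $b$, beam 2. For commuting beam colours, one of the three colour structures vanishes. The other two both equal $-\mathbf T_a\cdot(X^{(1)}\!\cdot t)(X^{(2)}\!\cdot t)\cdot\mathbf T_b$. In our normalization this gives $\gamma_3=-H/4$, where $z=e^{\eta+i\phi}$ and

$$
H=F(1-1/z)-F(1/z)+F(1-z)-F(z),\qquad F=\mathcal L_{10101}+2\zeta_2(\mathcal L_{001}+\mathcal L_{100}).
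$$

The $\mathcal L_w$ are single-valued harmonic polylogarithms [22], with letters $\omega_0=dz/z$ and $\omega_1=dz/(1-z)$.

The maps $z\to1-z$, $1/z$ and $1-1/z$ send $(\omega_0,\omega_1)$ to $(-\omega_1,-\omega_0)$, $(-\omega_0,\omega_0+\omega_1)$ and $(-\omega_0-\omega_1,\omega_0)$ respectively. Hence

$$
\begin{aligned}
H={}&\mathcal L_{01000}+\mathcal L_{00010}-\mathcal L_{10000}-\mathcal L_{00100}-\mathcal L_{00001}-\mathcal L_{10100}-\mathcal L_{00101}\\
&-\mathcal L_{10001}-2\mathcal L_{10101}+2\zeta_2(2\mathcal L_{010}-\mathcal L_{001}-\mathcal L_{100})+\dots
\end{aligned}
$$

The omitted terms are odd zeta values times functions of weight at most two.

The operator $\frac14\nabla^2=z\partial_z\,\bar z\partial_{\bar z}$ removes the first and last letters of each word, up to rational terms. A letter 0 gives a factor 1, and a letter 1 gives $z/(1-z)$ or its conjugate. Dropping terms that have no monodromy around $z=1$,

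$$
\tfrac14\nabla^2H=\mathcal L_{100}+\mathcal L_{001}-\mathcal L_{010}-\frac{z+\bar z}{|1-z|^2}\,\mathcal L_{010}+4\zeta_2\mathcal L_1 .
$$

The cross ratios carry no phase when at most one beam line is incoming. When both are incoming, $z\bar z$ is unchanged and $(1-z)(1-\bar z)$ acquires a factor $e^{-2\pi i}$. Thus $\mathcal D_{1,1}$ is the change produced when $z$ circles 1 clockwise:

$$
\mathcal D_{1,1}\,\mathcal L_{0^j10^k}=2\pi i\,\frac{\log^jz\,\log^k\bar z}{j!\,k!}.
$$

It follows that

$$
\nabla^2\mathcal D_{1,1}\gamma_3=2\pi i\left[\frac{(\eta^2+\phi^2)\cos\phi}{\cosh\eta-\cos\phi}+2\phi^2-4\zeta_2\right].
$$

The last two terms are null, so this agrees with (5.4).
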